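\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}^3}
\newcommand{\net}[1]{\textup{\textbf{#1}}}
\DeclareMathOperator{\apeir}{apeir}
\DeclareMathOperator{\st}{st}

\title{Regular Polygonal Complexes in Space\\ from their Edge Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pellicer and Schulte proved that exactly four regular polygonal complexes in euclidean $3$-space have face mirrors, namely the $2$-skeletons of the regular $4$-apeirotopes, and that exactly eight, besides polyhedra, are simply flag-transitive with mirror vector $(1,2)$. We give a short proof which determines the edge graph first. This graph is one of five nets, the faces can be read off from permutations of at most four symbols, and the group of the complex has index at most $2$ in the group of the net. The argument treats all mirror vectors at once. It therefore also yields the main theorem of their second paper, that there are exactly $25$ regular polygonal complexes other than polyhedra.
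\end{abstract}

\section{Introduction}

The list of regular polyhedra in euclidean space $\E$ has grown whenever the notion of a face or a vertex-figure has been relaxed. Star polygons led to the Kepler-Poinsot polyhedra, and skew vertex-figures to the Petrie-Coxeter polyhedra~\cite{crsp}. Gr\"unbaum~\cite{gr} also admitted skew and infinite faces, and Dress~\cite{d1,d2} completed the resulting enumeration; a shorter treatment is due to McMullen and Schulte~\cite{ordinary,arp}.

Pellicer and Schulte went further and allowed more than two faces on an edge. In \cite{ps1} they showed that the regular polygonal complexes with a non-trivial flag stabilizer are the four $2$-skeletons of regular $4$-apeirotopes (Theorems~4.1 and~4.3 there). They also showed that, besides polyhedra, there are eight simply flag-transitive complexes with mirror vector $(1,2)$, all with finite faces (Theorems~6.3 and~7.1 there). The other mirror vectors were settled in \cite{ps2}, bringing the total to $25$. Their method, which is also the one described in the surveys \cite{ps3,sch,sw}, is to fix a mirror vector, run through the relative positions of the mirrors of the generators, and identify or reject each outcome. Two operations on generators transfer some of the results between mirror vectors. Afterwards Schulte~\cite{sch} identified the edge graphs of the complexes among the regular and quasiregular nets of Delgado Friedrichs, O'Keeffe and Yaghi~\cite{doy}.

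Here we reverse this order and begin with the edge graph. Once it is known, a complex is almost determined by one face, and a face is determined by the single symmetry which moves it one step along itself. There turn out to be twenty possible faces. Each gives a complex when all its images under the group of the net are taken, and five give a second complex when half of them are taken. Face mirrors and mirror vectors are read off at the end. In this way one argument replaces the case analyses of both \cite{ps1} and \cite{ps2}. It needs no operations on generators, no theory of incidence complexes, and no classification of regular polyhedra or of nets. The enumeration rests only on two classical facts about groups of isometries, stated in Section~\ref{group}. The list of regular $4$-apeirotopes is quoted only to recognize their skeletons.

Several ingredients come from earlier work. The rotation about an edge and the reduction to the group of the cube are used in \cite{ps1}, following \cite{arp}; we reprove what we need. Sorting nets by the figure formed by the neighbors of a vertex is the idea of \cite{doy}. Describing a cycle of a symmetric graph by a ``shunt'' comes from Conway's theory of consistent cycles (see \cite{mpw}). Some of the inclusions between complexes explained in Section~\ref{enum} were noted in \cite{ps1,ps3}.

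We proceed as follows. Section~\ref{defs} recalls the definitions, and Section~\ref{group} shows that the symmetry is cubic. Sections~\ref{graph} and~\ref{faces} determine the edge graphs and the faces, and Section~\ref{enum} assembles the complexes. The theorems on face mirrors and on mirror vector $(1,2)$ follow in Sections~\ref{mirrors} and~\ref{vectors}.

\section{Polygonal complexes}
\label{defs}

We use the terminology of \cite{ps1}, and write mappings on the right. A {\em polygon\/} is a cyclic sequence of at least three distinct points, or a two-way infinite sequence of distinct points, together with the segments joining consecutive points. A compact set may meet only finitely many of these segments.

\begin{definition}
A {\em polygonal complex\/} $\K$ in $\E$ consists of points ({\em vertices}), segments between them ({\em edges}), and polygons formed from these ({\em faces}), subject to the following conditions.
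\begin{itemize}
\item[a)] The {\em edge graph}, formed by the vertices and edges, is connected.
\item[b)] Every vertex-figure is connected. The {\em vertex-figure\/} at $v$ is the graph on the neighbors of $v$ with one edge $ww'$ for each face in which $w,v,w'$ are consecutive.
\item[c)] All edges belong to the same number $r\geq 2$ of faces.
\item[d)] No compact set meets infinitely many faces.
\end{itemize}
\end{definition}

A complex with $r=2$ is a {\em polyhedron}. A {\em flag\/} is a mutually incident vertex, edge and face. The {\em group\/} $G$ of $\K$ consists of the isometries of the affine hull of $\K$ which preserve $\K$. We call $\K$ {\em regular\/} if $G$ is transitive on the flags, and {\em simply flag-transitive\/} if moreover the flag stabilizers are trivial. In the latter case, a face $(\dots,v_{-1},v_0,v_1,\dots)$ determines unique involutions $R_0,R_1\in G$ with
\begin{equation}\label{gens}
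v_iR_0=v_{1-i},\qquad v_iR_1=v_{-i}\qquad\mbox{for all } i.
\end{equation}
The dimensions of their fixed point sets, in this order, form the {\em mirror vector\/} of $\K$.

Every regular polyhedron is simply flag-transitive. Indeed, a symmetry fixing a flag fixes its face pointwise. If $r=2$, it then fixes pointwise the other face on each edge of this face, and by (a) and (b) it fixes everything. Polyhedra therefore play no further role, and {\em from now on $\K$ is a regular complex with $r\geq 3$}.

A {\em corner\/} at $v$ is an ordered triple $(w,v,w')$ in which $w,w'$ are distinct neighbors of $v$. It is a {\em $\theta$-corner\/} if its angle at $v$ is $\theta$. The corners {\em of a face\/} are its triples of consecutive vertices, in either direction; they correspond to the flags containing that face. By regularity, all edges of $\K$ have the same length and all corners of faces have the same angle $\theta$.

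\begin{lemma}\label{basic}
We have $0<\theta<180^\circ$, and $\K$ does not lie in a plane. The pointwise stabilizer in $G$ of any edge has order at least $3$ and contains a non-trivial rotation about that edge.
\end{lemma}

\begin{proof}
The vertices of a face are distinct, so $\theta\neq0$. If $\theta=180^\circ$, then a face is determined by any one of its edges, contrary to $r>1$. The pointwise stabilizer of an edge is transitive on the $r$ faces on it, and so has order at least $3$. Only two isometries of a plane fix a segment pointwise, so $\K$ is not planar. Finally, the stabilizer acts faithfully as a subgroup of $\mathrm{O}(2)$ on a plane perpendicular to the edge, and its rotations form a subgroup of index at most $2$.
\end{proof}

\section{The symmetry group}
\label{group}

We require the following two facts.
\begin{itemize}
\item[(A)] A discrete group of isometries of $\E$ leaves invariant a non-empty affine subspace $A$, on which some subgroup of finite index acts as a lattice of translations of rank $\dim A$ (Bieberbach; see \cite[\S5.4]{rat}).
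\item[(B)] A finite subgroup of $\mathrm{SO}(3)$ which preserves a $3$-dimensional lattice is cyclic, dihedral, or the rotation group of a regular tetrahedron or a cube (see \cite[Ch.~2]{gb}).
\end{itemize}

The linear parts of the elements of $G$ form its {\em special group\/} $G_*$. Let $[3,4]$ be the group of the $48$ signed permutation matrices. For $k=1,2,3$, let $\Sigma_k$ be the set of vectors with $k$ coordinates $\pm1$ and the others $0$. These are the vertex sets of an octahedron, a cuboctahedron and a cube, each with symmetry group $[3,4]$. Every rotation axis of $[3,4]$ is spanned by a vector in one of them. An {\em edge vector\/} is a difference of two adjacent vertices.

\begin{lemma}\label{cubic}
After applying a similarity to $\K$, we have $G_*\subseteq[3,4]$, and all edge vectors lie in a single set $\Sigma_k$.
\end{lemma}

\begin{proof}
The vertices span $\E$ affinely, and a compact set contains only finitely many of them. Hence $G$ is discrete. Let $A$ be as in (A), and suppose that a vertex $v$ lies outside $A$. The stabilizer of $v$ fixes the point $p$ of $A$ nearest to $v$. Since every edge at $v$ lies on the axis of a rotation in $G$, all these edges lie on the line $vp$. This contradicts $0<\theta<180^\circ$. Thus $A$ contains all vertices, and $A=\E$. It follows that $G_*$ is finite and preserves a $3$-dimensional lattice, namely the translation subgroup of $G$.

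Now apply (B) to the group $P:=\{(\det M)M\mid M\in G_*\}$. The lines spanned by the edge vectors form one orbit of rotation axes of $P$, and they do not lie in a plane. In a cyclic or dihedral rotation group, every orbit of axes lies in a plane. Hence $P$ is the rotation group of a tetrahedron or a cube, and $G_*\subseteq\pm P\subseteq[3,4]$ in suitable coordinates. The edge vectors form one orbit of $G_*$ and lie on rotation axes, so after scaling they lie in one $\Sigma_k$.
\end{proof}

We keep these coordinates, with standard basis $e_1,e_2,e_3$. Set
\[ a:=(1,1,1),\quad b:=(1,-1,-1),\quad c:=(-1,1,-1),\quad d:=(-1,-1,1), \]
and $\Delta:=\{a,b,c,d\}$. Then $a+b+c+d=0$ and $\Sigma_3=\Delta\cup-\Delta$, while $\Sigma_2$ consists of the twelve vectors $[st]:=\frac12(t-s)$ with $s\neq t$ in $\Delta$. We identify the symmetry group $[3,3]$ of $\Delta$ with the group of permutations $\pi$ of $a,b,c,d$. The elements of $[3,4]$ are then the maps $\pm\pi$.

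\section{The edge graph}
\label{graph}

The {\em star\/} $\st(v)$ of a vertex $v$ of a geometric graph is the set of vectors $w-v$ with $w$ adjacent to $v$. An {\em equator\/} is one of the three sets $\{\pm e_i,\pm e_j\}$ with $i\neq j$. We shall meet five connected graphs, which we call {\em nets\/} and denote by their crystallographic names.

The nets \net{pcu}, \net{fcu} and \net{bcu} have as vertex sets the lattices generated by $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$, respectively, and every star is the generating set $\Sigma_k$. The diamond net \net{dia} is obtained by joining each point $v$ of the lattice generated by $2\Sigma_2$ to the four points of $v+\Delta$; its stars are $\Delta$ and $-\Delta$. These four nets obey the rule
\begin{equation}\label{rule1}
\st(v+u)=-\st(v)\qquad (u\in\st(v)).
\end{equation}
The vertices of \net{nbo} are the points of $\mathbb{Z}^3$ whose coordinates do not all have the same parity, joined when at distance $1$. Here $\st(v)=\{\pm e_i,\pm e_j\}$, where the $i$th and $j$th coordinates of $v$ have equal parity. This net obeys the rule
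\begin{equation}\label{rule2}
\st(v)\mbox{ and }\st(v+u)\mbox{ are the two equators containing }u\qquad (u\in\st(v)).
\end{equation}
It is connected because each vertex is joined by paths to its translates by $\pm2e_i$, and the six vertices in $\{0,1\}^3$ form a circuit.

A connected graph obeying one of these rules is determined by one vertex and its star, and both rules are invariant under $[3,4]$. Let $H$ be the symmetry group of one of the nets, and let $v,w$ be vertices. It follows that
\begin{equation}\label{crit}
x\mapsto(x-v)M+w\ \mbox{ lies in }H
\quad\Longleftrightarrow\quad
M\in[3,4]\ \mbox{ and }\ \st(v)M=\st(w).
\end{equation}
(For the forward implication, note that the edge vectors of the net fill out $\Sigma_k$.) In particular, $H$ is vertex-transitive, and we may identify the stabilizer $H_v$ with the stabilizer of $\st(v)$ in $[3,4]$.

\begin{lemma}\label{five}
The edge graph of $\K$ is a translate of one of the five nets. If this net is \net{fcu}, then $G_v=[3,4]$ for each vertex $v$.
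\end{lemma}

\begin{proof}
All stars of $\K$ are congruent, and each contains two independent vectors. We apply Lemma~\ref{basic} to each value of $k$ in Lemma~\ref{cubic}.

Let $k=1$. Then $G$ contains the half-turn about every edge. Each $u\in\st(v)$ is reversed by the half-turn about a perpendicular vector of $\st(v)$, so $\st(v)$ is $\Sigma_1$ or an equator. The first case gives \net{pcu}. In the second, if the two ends of some edge had the same star, this would hold for every edge and $\K$ would be planar. Hence (\ref{rule2}) holds, and we obtain \net{nbo}.

Let $k=2$. Each vector of $\Sigma_2$ lies in just one coordinate plane. Since $\K$ is connected and not planar, some star $\st(v)$ contains vectors $u,u'$ from different coordinate planes. The stabilizer of $u$ in $[3,4]$ has order $4$ and meets $G_v$ in at least three elements, so it lies in $G_v$. It contains the reflection in the coordinate plane of $u$, and an element transposing the two coordinate axes in that plane. The same applies to $u'$. Hence $G_v$ induces all permutations of the axes and contains all sign changes. Thus $G_v=[3,4]$ and $\st(v)=\Sigma_2$, which gives \net{fcu}.

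Let $k=3$. Then $G_v$ contains $3$-fold rotations about two different axes. These generate the even permutations of $a,b,c,d$, so $\st(v)$ is $\Sigma_3$, $\Delta$ or $-\Delta$. As $-u\in\st(v+u)$, rule (\ref{rule1}) holds, and we obtain \net{bcu} or \net{dia}.
\end{proof}

We may now assume that the edge graph is one of the nets, $\N$, so that $G\subseteq H$. Define the {\em $\theta$-graph\/} on $\st(v)$ by joining two vectors when they make the angle $\theta$. Up to multiplicities of edges, the vertex-figure of $\K$ is a spanning subgraph of it, so the $\theta$-graph is connected. This excludes $\cos\theta=-\frac13$ for \net{bcu} (two tetrahedra) and $\theta=90^\circ$ for \net{fcu} (three squares). The six remaining pairs $(\N,\theta)$ are shown in Table~\ref{tabnets}, where $q$ is the valency of the $\theta$-graph.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\N$ & $\theta$ & $\theta$-graph & $|\st(v)|$ & $q$ & $|H_v|$\\
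\hline
\net{pcu} & $90^\circ$ & octahedron & 6 & 4 & 48\\
\net{nbo} & $90^\circ$ & square & 4 & 2 & 16\\
\net{bcu} & $\arccos(1/3)$ & cube & 8 & 3 & 48\\
\net{dia} & $\arccos(-1/3)$ & tetrahedron & 4 & 3 & 24\\
\net{fcu} & $60^\circ$ & cuboctahedron & 12 & 4 & 48\\
\net{fcu} & $120^\circ$ & see text & 12 & 4 & 48\\
\hline
\end{tabular}
\caption{The nets and their angles.}\label{tabnets}
\end{table}

All six $\theta$-graphs are connected. For the last one, note that the graph of the cuboctahedron contains triangles, so any two of its vertices are joined by a walk of even length. Changing the sign of every second vertex turns this into a walk in the $120^\circ$-graph with the same ends.

\begin{lemma}\label{htrans}
For each pair $(\N,\theta)$ in Table~\ref{tabnets}, the following hold.
\begin{itemize}
\item[a)] $H$ is transitive on the $\theta$-corners. The stabilizer of a $\theta$-corner is trivial for \net{fcu}, and otherwise is generated by the reflection in the plane of the corner.
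\item[b)] $H=\langle H_v,T\rangle$ for any $T\in H$ which takes $v$ to a neighbor of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The only non-trivial isometry fixing a $\theta$-corner is the reflection in its plane. For \net{fcu} this plane is perpendicular to a vector of $\Sigma_3$, and so is not parallel to a mirror of $[3,4]$. The number of $\theta$-corners at $v$ is $q\,|\st(v)|$. This equals $|H_v|$ for \net{fcu} and $\frac12|H_v|$ otherwise, so (a) follows from the orbit-stabilizer formula.

The orbit of $v$ under $\langle H_v,T\rangle$ contains all neighbors of $v$, and hence all neighbors of each of its points. Thus this subgroup is vertex-transitive and contains $H_v$, which proves (b).
\end{proof}

\begin{lemma}\label{gtrans}
Every $\theta$-corner of $\N$ is a corner of a face of $\K$. Hence $G$ is transitive on the $\theta$-corners.
\end{lemma}

\begin{proof}
We must show that the vertex-figure contains every edge of the $\theta$-graph. For \net{fcu} this holds because $G_v=H_v$. For \net{bcu} and \net{dia}, the $3$-fold rotation about $u\in\st(v)$ is transitive on the three edges of the $\theta$-graph at $u$. For \net{pcu} and \net{nbo}, if $u$ and $u'$ are joined in the vertex-figure, then the half-turns about $u$ and $u'$ supply the whole square on $\{\pm u,\pm u'\}$. This settles \net{nbo}. For \net{pcu} all three such squares must occur, since the six vertices have equally many neighbors in the vertex-figure.
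\end{proof}

\section{The faces}
\label{faces}

Fix a pair $(\N,\theta)$ from Table~\ref{tabnets} and a $\theta$-corner $C=(v_{-1},v_0,v_1)$. Let $R$ be the reflection in the plane of $C$, and $B$ the reflection in the perpendicular bisector of $v_{-1}v_1$. Exactly two isometries reverse $C$, namely $B$ and the half-turn $BR$. By Lemma~\ref{htrans}, just one of them lies in $H$ for \net{fcu}, and both do otherwise.

A {\em shunt\/} is an element $S\in H$ with $v_{-1}S=v_0$ and $v_0S=v_1$. The points $v_i:=v_0S^i$ are either all distinct or run periodically through at least three distinct points. They therefore form a polygon $F(S)$ in $\N$, all of whose corners are $\theta$-corners. By flag-transitivity, every face of $\K$ with corner $C$ has the form $F(S)$.

\begin{lemma}\label{shunt}
Let $S$ be a shunt and $F=F(S)$.
\begin{itemize}
\item[a)] There are involutions $R_0,R_1\in H$ with $S=R_1R_0$ which satisfy {\rm(\ref{gens})}. In particular, $\langle S,R_1\rangle$ is transitive on the corners of $F$.
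\item[b)] If $F$ is not planar, then $R_0$ is a half-turn. In this case $R_1=B$ if $F$ is finite, and $R_1=BR$ if $F$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R_1\in\{B,BR\}\cap H$. Then $R_0:=R_1S$ interchanges $v_0$ and $v_1$. If both choices are available, take the one for which $R_0$ is proper; then $R_0$ is a half-turn. For \net{fcu}, the linear part of $R_0$ preserves the line spanned by a vector of $\Sigma_2$. The stabilizer of this line in $[3,4]$ is generated by three commuting reflections, so again $R_0$ is an involution. In both cases $R_1SR_1=S^{-1}$, which gives (\ref{gens}).

An involution interchanging $v_0$ and $v_1$ is a half-turn, the reflection in their midpoint, or the reflection in their perpendicular bisector. The last two preserve the plane of $C$, as does $R_1$, and so make $F$ planar. Hence, if $F$ is not planar, $R_0$ is a half-turn, and $S$ is proper exactly when $R_1=BR$. Moreover, $S$ is neither a rotation nor a glide reflection, since these have planar orbits. Thus $S$ is improper if it has a fixed point and proper if it has none. Finally, $S$ has a fixed point exactly when $F$ is finite.
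\end{proof}

It is now easy to list the polygons $F(S)$. If $M$ is the linear part of $S$, then the {\em steps\/} $u_i:=v_i-v_{i-1}$ are given by $u_i=u_0M^i$. By (\ref{crit}), the shunts correspond to the elements $M\in[3,4]$ with
\[ u_0M=u_1,\qquad \st(v_0)M=\st(v_1). \]
The second condition follows from the first except for \net{nbo}. We may choose $C$ as we please, by Lemma~\ref{htrans}. When $R\in H$, we list only one of the polygons $F(S)$ and $F(RSR)=F(S)R$.

For \net{pcu} and \net{nbo}, take $(u_0,u_1)=(e_1,e_2)$, so that $R$ changes the sign of $e_3$. Either $e_2M=\pm e_1$, or, up to conjugation by $R$, we have $e_2M=e_3$ and $e_3M=\pm e_1$. For \net{nbo}, the condition on the stars admits just the last two possibilities.

For \net{bcu} take $(u_0,u_1)=(a,b)$, and for \net{dia} take $(u_0,u_1)=(a,-b)$. Then $M=\pi$ or $M=-\pi$, respectively, with $a\pi=b$. The linear part of $R$ is $(c\,d)$, so we may assume that the cycle of $\pi$ through $a$ is $(a\,b)$, $(a\,b\,c)$ or $(a\,b\,c\,d)$. This cycle determines the steps.

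For \net{fcu} with $\theta=60^\circ$, take $(u_0,u_1)=([ab],[bc])$. Either $M=\pi$ with $a\pi=b$ and $b\pi=c$, or $M=-\pi$ with $a\pi=c$ and $b\pi=b$. Each alternative has two solutions. For $\theta=120^\circ$ take $(u_0,u_1)=([ab],[cb])$; the solutions are then the negatives of these four.

This gives the twenty polygons of Table~\ref{tabfaces}, which shows one period of the steps. The polygon is finite if these steps sum to zero, and planar if they span a plane. As in \cite{ps2}, the symbols $p_c$ and $p_s$ denote convex and skew $p$-gons, $\infty_2$ a planar zigzag, and $\infty_3,\infty_4$ helices over a triangle or a square. The last two columns are explained in the next section.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.12}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|l|c|lc|lc|}
\hline
net & $M$ & steps $u_0,u_1,\dots$ & face & full complex & $r$ & half complex & $r$\\
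\hline\hline
\net{pcu} & & $e_1,e_2,-e_1,-e_2$ & $4_c$ & $\{4,3,4\}$ & 4 & &\\
 & & $e_1,e_2$ & $\infty_2$ & $\apeir\{3,4\}$ & 4 & &\\
 & & $e_1,e_2,e_3,-e_1,-e_2,-e_3$ & $6_s$ & $\K_6(1,2)$ & 8 & $\K_4(1,2)$ & 4\\
 & & $e_1,e_2,e_3$ & $\infty_3$ & $\K_3(1,1)$ & 8 & $\K_7(1,1)$ & 4\\
\hline
\net{nbo} & & $e_1,e_2,e_3,-e_1,-e_2,-e_3$ & $6_s$ & $\K_5(1,2)$ & 4 & &\\
 & & $e_1,e_2,e_3$ & $\infty_3$ & $\K_2(1,1)$ & 4 & &\\
\hline
\net{bcu} & $(a\,b)$ & $a,b$ & $\infty_2$ & $\apeir\{4,3\}$ & 3 & &\\
 & $(a\,b\,c)$ & $a,b,c$ & $\infty_3$ & $\K_1(1,1)$ & 6 & $\K_9(1,1)$ & 3\\
 & $(a\,b\,c\,d)$ & $a,b,c,d$ & $4_s$ & $\K_3(1,2)$ & 6 & $\K_2(1,2)$ & 3\\
\hline
\net{dia} & $-(a\,b)$ & $a,-b$ & $\infty_2$ & $\apeir\{3,3\}$ & 3 & &\\
 & $-(a\,b\,c)$ & $a,-b,c,-a,b,-c$ & $6_s$ & $\K_7(1,2)$ & 6 & &\\
 & $-(a\,b\,c\,d)$ & $a,-b,c,-d$ & $\infty_4$ & $\K_4(1,1)$ & 6 & $\K_6(1,1)$ & 3\\
\hline
\net{fcu} & $(a\,b\,c)$ & $[ab],[bc],[ca]$ & $3_c$ & $\K(2,2)$ & 4 & &\\
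$60^\circ$ & $(a\,b\,c\,d)$ & $[ab],[bc],[cd],[da]$ & $4_s$ & $\K_1(1,2)$ & 4 & &\\
 & $-(a\,c)$ & $[ab],[bc]$ & $\infty_2$ & $\K(0,2)$ & 4 & &\\
 & $-(a\,c\,d)$ & $[ab],[bc],[db],[ba],[cb],[bd]$ & $6_s$ & $\K_8(1,2)$ & 4 & &\\
\hline
\net{fcu} & $-(a\,b\,c)$ & $[ab],[cb],[ca],[ba],[bc],[ac]$ & $6_c$ & $\K(2,1)$ & 4 & &\\
$120^\circ$ & $-(a\,b\,c\,d)$ & $[ab],[cb],[cd],[ad]$ & $\infty_4$ & $\K_5(1,1)$ & 4 & &\\
 & $(a\,c)$ & $[ab],[cb]$ & $\infty_2$ & $\K(0,1)$ & 4 & &\\
 & $(a\,c\,d)$ & $[ab],[cb],[db]$ & $\infty_3$ & $\K_8(1,1)$ & 4 & &\\
\hline
\end{tabular}
\caption{The twenty faces and the twenty-five complexes. The name of a $4$-apeirotope stands for its $2$-skeleton.}\label{tabfaces}
\end{table}

\section{The enumeration}
\label{enum}

One lemma establishes the existence of all the complexes.

\begin{lemma}\label{build}
Let $F$ be a polygon of Table~\ref{tabfaces}. Let $L$ be a subgroup of $H$ which is transitive on the $\theta$-corners of $\N$, and in which the stabilizer of $F$ is transitive on the corners of $F$. Then the orbit $FL$ is the set of faces of a regular complex with edge graph $\N$. This complex has $r=2q$ if $R\in L$ and $F$ is not planar, and $r=q$ otherwise.
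\end{lemma}

\begin{proof}
Suppose that $C$ is a corner of $FT$, with $T\in L$. After multiplying $T$ on the left by an element of the stabilizer of $F$, we may assume that $T$ fixes $C$. Hence the polygons of $FL$ with corner $C$ are $F$ and, if $R\in L$, also $FR$. These two coincide exactly when $F$ is planar, since a symmetry of a polygon which fixes a corner fixes every vertex. By transitivity the same count holds at every $\theta$-corner. There are $q$ such corners of the form $(w,v_0,v_1)$, which gives the value of $r$.

Up to multiplicities, the vertex-figures are the $\theta$-graphs, so they are connected. A compact set meets finitely many edges, and hence finitely many faces. Finally, $L$ is flag-transitive by hypothesis.
\end{proof}

By Lemmas~\ref{htrans} and~\ref{shunt} we can always take $L=H$. We call the result the {\em full complex\/} of $F$; its group is $H$. None of the twenty full complexes is a polyhedron, because $q\geq3$ except for \net{nbo}, where $r=2q=4$.

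Now return to an arbitrary $\K$. By Lemma~\ref{gtrans} it has a face $F$ with corner $C$, and its set of faces is $FG$. Replacing $\K$ by $\K R$ if necessary, we may assume that $F$ appears in Table~\ref{tabfaces}. If $G=H$, then $\K$ is the full complex of $F$.

Suppose that $G\neq H$; we then call $\K$ a {\em half complex}. Both groups are transitive on the $\theta$-corners, so by Lemma~\ref{htrans} we have $R\in H\setminus G$ and $H=G\cup RG$. In particular, $\N$ is not \net{fcu}. The face $F$ is not planar, since otherwise $FG=FH$ would be invariant under $H$. Moreover, $r=q$ by Lemma~\ref{build}, so $\N$ is not \net{nbo}. This leaves six polygons.

\begin{lemma}\label{half}
Let $F$ be a non-planar polygon of Table~\ref{tabfaces} in \net{pcu}, \net{bcu} or \net{dia}. If $F$ is the hexagon in \net{dia}, then no half complex on this net has $F$ as a face. In the other five cases exactly one does.
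\end{lemma}

\begin{proof}
Since $F$ spans $\E$, the isometries $S$ and $R_1$ are determined by their action on $F$. They therefore lie in the group of every regular complex with face $F$. Hence the group of a half complex with face $F$ is the kernel of a homomorphism $\chi\colon H\to\{\pm1\}$ with
\begin{equation}\label{chi}
\chi(R)=-1,\qquad \chi(R_1)=\chi(S)=1.
\end{equation}
Conversely, let $L$ be the kernel of such a homomorphism. As $H=L\cup RL$ and $R$ fixes $C$, Lemma~\ref{build} applies to $L$. It gives a regular complex with $r=q\geq3$, which is not the full complex and so has group $L$. Thus we must count the solutions of (\ref{chi}).

As elements of $H_{v_0}$, the reflections $R$ and $B$ are as follows.
\[ \begin{array}{llll}
\net{pcu}: & H_{v_0}=[3,4], & (x,y,z)R=(x,y,-z), & (x,y,z)B=(-y,-x,z);\\
\net{bcu}: & H_{v_0}=[3,4], & (x,y,z)R=(x,z,y), & (x,y,z)B=(-x,y,z);\\
\net{dia}: & H_{v_0}=[3,3], & R=(c\,d), & B=(a\,b).
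\end{array} \]
In each case $H_{v_0}$ is generated by the conjugates of $R$ and $B$. Since $R_1$ is $B$ or $BR$, and $H=\langle H_{v_0},S\rangle$, there is at most one solution.

If $F$ is infinite, then $R_1$ and $S$ are proper by Lemma~\ref{shunt}, and the determinant is a solution. If $F$ is finite, then $R_1=B$. For \net{dia} this is conjugate to $R$, so there is no solution. For \net{pcu}, let $\chi_0$ be the product of the non-zero entries of the linear part. For \net{bcu}, let $\chi_0$ be the sign of the permutation which the linear part induces on the coordinate axes. In both cases $\chi_0$ is a homomorphism with $\chi_0(R)=-1$ and $\chi_0(B)=1$. Both nets are bipartite, by the parity of the coordinate sum. Let $\beta\colon H\to\{\pm1\}$ record whether the two classes are preserved or exchanged. Then $\beta(R)=\beta(B)=1$ and $\beta(S)=-1$, so one of $\chi_0$ and $\chi_0\beta$ is a solution.
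\end{proof}

We have found twenty full complexes and five half complexes. Any two of them differ in the shape of the star, the angle $\theta$, the type of face, or the number $r$, so no two are similar. This proves the main theorem of \cite{ps2}.

\begin{theorem}\label{all}
The regular polygonal complexes in $\E$ other than polyhedra fall into exactly $25$ similarity classes, represented by the complexes of Table~\ref{tabfaces}.
\end{theorem}

The names $\K_i(j,k)$ and $\K(j,k)$ in the table are those of \cite[\S6.2]{ps1} and \cite[Table~1]{ps2}, matched by the same four invariants. The next two sections verify the apeirotopes and mirror vectors that appear in the names.

\section{Complexes with face mirrors}
\label{mirrors}

The stabilizer in $G$ of the flag $\{v_0,v_0v_1,F\}$ fixes $C$. It is therefore non-trivial exactly when $R\in G$ and $F$ is planar, that is, when the plane of $C$ is a {\em face mirror}. Half complexes have $R\notin G$, and so do the complexes on \net{fcu}. By Table~\ref{tabfaces}, the complexes with face mirrors are thus the full complexes of the square in \net{pcu} and of the zigzags in \net{dia}, \net{pcu} and \net{bcu}.

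To recognize them, we recall the eight regular $4$-apeirotopes in $\E$ (see \cite[\S7F]{arp}, and \cite{pm} for the notation). Let $Q$ be $\{3,3\}$, $\{3,4\}$ or $\{4,3\}$, with center $v_0$, base vertex $v_1$ and distinguished generating reflections $T_1,T_2,T_3$. The apeirotope $\apeir Q$ has initial vertex $v_0$ and generators $T_0,T_1,T_2,T_3$, where $T_0$ is the reflection in the midpoint of $v_0v_1$. The cubical tessellation $\{4,3,4\}$ arises likewise from $Q=\{3,4\}$, with $T_0$ the reflection in the perpendicular bisector of $v_0v_1$. The other four apeirotopes are the Petrie duals of these, obtained by replacing $T_1$ by $T_1T_3$. In each case the images of the edge $v_0v_1$ under the group of the first two generators form the base $2$-face, and the images of this polygon under the whole group form the $2$-skeleton.

Take for $Q$ the convex hull of the neighbors of $v_0$ in \net{dia}, \net{pcu} or \net{bcu}, with base edge $v_1v_{-1}$. Then $T_1=B$, $T_3=R$ and $\langle T_1,T_2,T_3\rangle=H_{v_0}$. By (\ref{crit}) we have $T_0\in H$, so the whole group is $H$ by Lemma~\ref{htrans}(b). The base $2$-face is the zigzag with corner $C$, or the square in the case of $\{4,3,4\}$. Hence the $2$-skeleton is the full complex of this polygon. Since $T_3$ fixes the plane of $C$ pointwise, passing to the Petrie dual changes neither the polygon nor the group. Recalling that polyhedra have trivial flag stabilizers, we arrive at the first main result of \cite{ps1}.

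\begin{theorem}\label{skel}
A regular polygonal complex in $\E$ has a non-trivial flag stabilizer if and only if it is the $2$-skeleton of a regular $4$-apeirotope in $\E$. There are four such complexes up to similarity, one for each pair of Petrie dual apeirotopes.
\end{theorem}

\section{Complexes with mirror vector $(1,2)$}
\label{vectors}

The other $21$ complexes of Theorem~\ref{all} are simply flag-transitive. For each of them, $F$ is non-planar or $\N$ is \net{fcu}, so an element of $H$ is determined by its action on the vertices of $F$. The involutions of Lemma~\ref{shunt} are therefore the ones which define the mirror vector. By part (b) of that lemma, finite non-planar faces give $(1,2)$ and infinite non-planar faces give $(1,1)$.

There remain the four planar polygons in \net{fcu}. Here $H$ contains the reflections in the midpoint and in the perpendicular bisector of $v_0v_1$. These carry $v_{-1}$ to the two possible positions of $v_2$ in the plane of $C$. So one of them agrees with $R_0$ on $C$, and hence equals $R_0$: the first for a zigzag, the second for a convex polygon. Further, $B\in H$ for $\theta=60^\circ$, where $v_1-v_{-1}=[ac]$, but not for $\theta=120^\circ$, where $v_1-v_{-1}=(1,-2,-1)$. The mirror vectors are thus $(0,2)$ and $(2,2)$ for $60^\circ$, and $(0,1)$ and $(2,1)$ for $120^\circ$.

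Consequently the mirror vector is $(1,2)$ precisely when the faces have type $4_s$ or $6_s$. Table~\ref{tabfaces} contains six such polygons, two of which also have a half complex. This gives the second main result of \cite{ps1}, for finite and infinite faces together.

\begin{theorem}\label{main}
Up to similarity, exactly eight simply flag-transitive regular polygonal complexes in $\E$ have mirror vector $(1,2)$ and are not polyhedra. They are the complexes $\K_1(1,2),\dots,\K_8(1,2)$ of Table~\ref{tabfaces}. The first three have skew quadrangles as faces and the other five have skew hexagons; in particular, none has infinite faces.
\end{theorem}

\end{document}
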